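\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathbf C}
\newcommand{\eps}{\varepsilon}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\title{THE EXOTIC $\star$-PRODUCT IS EQUIVALENT\\ TO THE MOYAL PRODUCT: A SHORT PROOF}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $R$ be one of four algebras of complex-valued functions of $q$: smooth functions on $\mathbf R$, holomorphic functions on the upper half-plane $\mathcal H$, polynomials, or smooth $1$-periodic functions. The algebra of Laurent polynomials $\F=R[p,1/p]$ carries the Poisson bracket $\{F,G\}=F_pG_q-F_qG_p$ and the {\it Moyal product}
\begin{equation}
F\star G=\mu\circ\exp\bigl(2\eps(\partial_p\otimes\partial_q-\partial_q\otimes\partial_p)\bigr)(F\otimes G),
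\qquad \eps=\frac{i\hbar}{4},
\label{moy}
\end{equation}
where $\mu$ is the ordinary multiplication. We use the same two notions as Ovsienko \cite{ovs}.

\head{Definition 1.} A {\it $\star$-product} is an associative $\C[[\hbar]]$-bilinear product $\sum_k\hbar^kC_k$ on $\F[[\hbar]]$ with unit $1$ and bidifferential terms, such that $C_0=\mu$, $C_1=\frac i2\{\,,\}$ and $C_k(F,G)=(-1)^kC_k(G,F)$.

\head{Definition 2.} An {\it equivalence} from $\star$ to $\star'$ is a series $B=\mathrm{id}+\sum_{k\ge1}\hbar^kB_k$ of linear maps $B_k:\F\to\F$ such that $B(F\star G)=B(F)\star'B(G)$.

\medskip
The main theorem of \cite{ovs} (Theorem 1 there) concerns the {\it exotic product} $*$, built from transvectants. It makes two assertions: that $*$ is an associative deformation of $\F$, and that $*$ is not equivalent to $\star$. {\it The second assertion is false, so the theorem cannot be proved as stated.} The error was pointed out by Omori, Maeda, Miyazaki and Yoshioka \cite{ommy}.

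This note gives a short proof of the corrected theorem. The first assertion is proved in full by one differentiation. The second is refuted, for all four algebras, by a closed formula for an equivalence, whose verification comes down to a logarithmic derivative. We then show that non-equivalence does hold if the equivalence must preserve vector fields or commute with the M\"obius algebra. On the circle we also give a product that is non-equivalent to $\star$ without any restriction. The proofs use no cohomology, no representation theory and no result of the papers cited.

\medskip
The closest earlier works are \cite{ommy} and Maeda's note \cite{mae}. In \cite{ommy} the equivalence is obtained in two ways, from the star exponential and from Hochschild $2$-cocycles. (We have not consulted the full text of these two papers, and claim no priority for our formula.) Doma\'nski and B\l aszak \cite{db}, following Dito, construct an equivalence with the Moyal product recursively whenever the coordinates satisfy the canonical relations. The reduction to left multiplication by the coordinates, used in Section 5, appears in their proof. Here the closed formula replaces both the recursion and the lemma needed to pass from polynomials to differential operators.

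The idea of deriving associativity from the Moyal product in other coordinates is Ovsienko's, and goes back to Cayley's $\Omega$-process \cite{olv}. The identification is made in \cite{ovs} through the uniqueness of equivariant bilinear operators, and in \cite{bty} through Gutt's characterization of the Moyal product. We compute it directly. For the related products of modular forms see \cite{cmz}.

\section{Definition of the exotic $\star$-product}

\head{2.1 Commuting derivations.}
Let $\delta_1,\delta_2$ be commuting derivations of a commutative algebra, and put $\Pi=\delta_1\otimes\delta_2-\delta_2\otimes\delta_1$. For any constant $c$ the product $\mu\circ e^{c\hbar\Pi}$ is associative. Indeed, by the Leibniz rule both triple products are obtained by applying $e^{c\hbar(\Pi_{12}+\Pi_{13}+\Pi_{23})}$ and multiplying the three factors. This standard fact covers (\ref{moy}).

\head{2.2 Main definition.}
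For $m,n\in\mathbf Z$ and $f,g\in R$ put
\begin{equation}
(p^mf)*(p^ng)=\sum_{r,s\ge0}(-1)^r\binom{2m-r}{s}\binom{2n-s}{r}\,
\eps^{r+s}\,p^{m+n-r-s}f^{(r)}g^{(s)},
\label{exo}
\end{equation}
where $\binom as=a(a-1)\cdots(a-s+1)/s!$ for every integer $a$. The terms with $r+s=k$ make up the $k$-th transvectant of $f$ and $g$.

\head{2.3 Remark.}
This is the normalization required by Proposition 1 of \cite{ovs}. Formulas (4)--(5) of the arXiv version have an extra factor $k!$ in the $k$-th term. That is a misprint: with this factor, $p*(p*g)$ and $(p*p)*g$ would differ at order $\hbar^2$.

\section{Main theorems}

We write $\Vect=pR$ for the Lie algebra of vector fields inside $\F$. When $q\in R$, it contains the {\it M\"obius algebra}, spanned by $p,pq,pq^2$.

\head{3.1 Associativity and equivalence.}
The operator $T=\eps p^{-1}\partial_q$ is divisible by $\hbar$, so every power series in $T$ acts on $\F[[\hbar]]$.

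\begin{theorem}
{\rm(i)} The operation $*$ is a $\star$-product on $\F$. When $q\in R$, the M\"obius algebra acts on it by derivations.

{\rm(ii)} The $\C[[\hbar]]$-linear map given by
\begin{equation}
A(p^ng)=p^n\,(1+T^2)^n\,(1-T^2)^{1/2}\,g,\qquad n\in\mathbf Z,\ g\in R,
\label{int}
\end{equation}
is an equivalence from $\star$ to $*$.
\end{theorem}

The coefficients of (\ref{int}) are polynomials in $n$, so the terms of $A$ are differential operators. Only even powers of $\hbar$ occur, and $A(1)=1$. Imposing these conditions in Definition 2 would therefore not restore non-equivalence.

\head{3.2 Restricted non-equivalence.}
The following is a correct form of the second assertion of Ovsienko's theorem.

\begin{theorem}
There is no equivalence $B$ from $\star$ to $*$ such that $B_1$ and $B_2$ map $\Vect$ into itself. When $q\in R$, there is also none that commutes with the Poisson action of the M\"obius algebra.
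\end{theorem}

\head{3.3 The circle.}
In the periodic case the Moyal product is indeed not unique, although $*$ does not show it.

\begin{theorem}
If $R$ consists of the periodic functions, then $\F$ has a $\star$-product equivalent neither to $\star$ nor to $*$.
\end{theorem}

This disproves the conjecture in Section 8.2 of \cite{ovs}.

\section{Associativity and M\"obius-invariance}

This section contains the proof of Theorem 1(i).

\head{4.1 Associativity.}
Define an injective map $\Psi$ on $\F$ by
$$\Psi(p^mf)=x^{2m}f(y/x).$$
The right side is a function on $\{x>0\}$, or on $\{x\ne0,\ y/x\in\mathcal H\}$ in the holomorphic case. Up to a rescaling, $\Psi$ is the substitution $\Phi^*$ of \cite{ovs}. We claim that $\Psi$ carries $*$ to the product $\mu\circ e^{\eps\Pi}$ with $\Pi=\partial_x\otimes\partial_y-\partial_y\otimes\partial_x$, which is associative by 2.1.

Fix a line $y=cx$, and let $\xi=\partial_x+c\,\partial_y$ be the derivative along it. Then $\Pi=\xi\otimes\partial_y-\partial_y\otimes\xi$, so
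$$e^{\eps\Pi}=\sum_{r,s\ge0}\frac{(-1)^r\eps^{r+s}}{r!\,s!}\;\xi^s\partial_y^r\otimes\xi^r\partial_y^s .$$
On this line $y/x$ is constant, and therefore
$$\xi^s\partial_y^r\,\Psi(p^mf)=\xi^s\bigl(x^{2m-r}f^{(r)}(y/x)\bigr)
=s!\binom{2m-r}{s}x^{2m-r-s}f^{(r)}(c).$$
Treating $p^ng$ in the same way and multiplying, we obtain (\ref{exo}) with $p=x^2$ and $q=c$. Since $c$ is arbitrary, the claim follows.

\head{4.2 The remaining properties.}
The terms of (\ref{exo}) are bidifferential because their coefficients are polynomials in $m,n$, the eigenvalues of $p\partial_p$. The first-order term is $2\eps\{F,G\}$, the unit is $1$, and exchanging the factors multiplies the term $(r,s)$ by $(-1)^{r+s}$.

Finally, $\Psi$ sends $p,pq,pq^2$ to $x^2,xy,y^2$. A commutator with a quadratic polynomial under $\mu\circ e^{\eps\Pi}$ has only its first-order term. Hence $X*G-G*X=i\hbar\{X,G\}$ for $X$ in the M\"obius algebra, and $\{X,\cdot\}$ is a derivation of $*$. This proves Theorem 1(i).

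\section{The equivalence}

We now prove Theorem 1(ii). The maps $\star$, $*$ and $A$ all preserve periodicity, so the periodic case follows from the smooth one. We may thus assume $q\in R$. Put
$$a_n(t)=(1+t^2)^n(1-t^2)^{1/2},\qquad E=p\partial_p .$$

\head{5.1 Multiplication by the coordinates.}
Formulas (\ref{moy}) and (\ref{exo}) give
\begin{align}
p\star G&=p(1+2T)G, & p*G&=p(1+T)^2G,\label{lp}\\
q\star G&=qG-\frac{2\eps}{p}EG, &
q*G&=qG-\frac{\eps}{p}\Bigl(\frac{2}{1+T}\,E+\frac{T}{(1+T)^2}\Bigr)G.\label{lq}
\end{align}
For the last formula take $G=p^ng$ in (\ref{exo}). The terms with $r=0$ give $qG$, and those with $r=1$ give $-\eps p^{n-1}\sum_s(2n-s)(-T)^sg$.

\begin{lemma}
For every $G$ one has $A(p\star G)=p*A(G)$ and $A(q\star G)=q*A(G)$.
\end{lemma}

\noindent{\bf Proof.} Let $G=p^ng$. By (\ref{lp}), the first identity reads $a_{n+1}+2ta_n=(1+t)^2a_n$. This holds because $a_{n+1}=(1+t^2)a_n$.

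For the second, note that any power series $a(t)$ satisfies
$$a(T)(qg)=q\,a(T)g+\frac\eps p\,a'(T)g,\qquad
E\bigl(p^na(T)g\bigr)=p^n(na-ta')(T)g,$$
as one sees for $a=t^k$. Then (\ref{lq}) gives $A(q\star G)-q*A(G)=\eps p^{n-1}d(T)g$, where
\begin{align*}
d&=a_n'-2na_{n-1}+\frac{2(na_n-ta_n')}{1+t}+\frac{ta_n}{(1+t)^2}\\
&=\frac{1-t}{1+t}\;a_n\Bigl(\frac{a_n'}{a_n}-\frac{2nt}{1+t^2}+\frac{t}{1-t^2}\Bigr).
\end{align*}
The last factor vanishes by the definition of $a_n$. The lemma follows.

\head{5.2 Proof of Theorem 1(ii).}
Let $S$ be the set of $F\in\F[[\hbar]]$ such that $A(F\star G)=A(F)*A(G)$ for all $G$. It is a $\C[[\hbar]]$-module, and it is closed under $\star$ because both products are associative.

The map $A$ fixes $q$ and all powers of $p$, and both products multiply powers of $p$ in the ordinary way. By Lemma 5.1, $S$ contains $p$ and $q$. Multiplying the identity $A(G)=p*A(p^{-1}\star G)$ on the left by $p^{-1}$, using $*$, shows that $p^{-1}\in S$. Since
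$$p^mq^{k+1}=q\star(p^mq^k)+2\eps m\,p^{m-1}q^k,$$
induction on $k$ puts every $p^mq^k$ in $S$.

Now fix $m$ and $G$. Each $\hbar$-coefficient of $A(p^mf\star G)-A(p^mf)*A(G)$ is a finite sum $\sum_kc_kf^{(k)}$, with $c_k\in\F$ independent of $f$. It vanishes for $f=1,q,q^2,\dots$, which gives $c_0=0$, $c_1=0$, $c_2=0,\dots$ in turn. So $p^mf\in S$ for every $f\in R$. This completes the proof of Theorem 1.

\section{Relation with the Lie algebra of vector fields}

\head{6.1 Proof of Theorem 2.}
For $X=pf$ and $Y=pg$, formulas (\ref{moy}) and (\ref{exo}) give
\begin{align*}
\tfrac12(X\star Y+Y\star X)&=p^2fg-4\eps^2f'g',\\
\tfrac12(X*Y+Y*X)&=p^2fg+\eps^2\bigl((fg)''-3f'g'\bigr)+O(\eps^4).
\end{align*}
Choose $(f,g,h)=(1,q^2,q)$, or $(e^{2\pi iq},e^{-2\pi iq},1)$ in the periodic case. Then $fg=h^2$, and $c=f'g'-(h')^2$ is a non-zero constant. With $Z=ph$ we get
$$\tfrac12(X\star Y+Y\star X)-Z\star Z=-4c\eps^2 .$$
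Suppose an equivalence $B$ sends $X,Y,Z$ to $p\tilde f,p\tilde g,p\tilde h$ modulo $\eps^3$, where $\tilde f,\tilde g,\tilde h\in R[\eps]$. Applying $B$ to this relation yields
$$p^2(\tilde f\tilde g-\tilde h^2)-3c\eps^2\equiv-4c\eps^2\pmod{\eps^3}.$$
The coefficient of $p^0\eps^2$ gives $3c=4c$, a contradiction. This is the first statement.

Next suppose that $B$ commutes with the M\"obius algebra. The conditions $\{p,F\}=0$ and $\{pq,F\}=-F$ characterize the multiples of $p$, so $B_k(p)\in\C p$. Applying $\{pq^2,\cdot\}$ once and twice gives $B_k(pq)\in\C pq$ and $B_k(pq^2)\in\C pq^2$. These are the three fields used above, so the same contradiction arises. This completes the proof of Theorem 2.

\head{6.2 The gap in the original argument.}
Section 5 of \cite{ovs} observes that the Moyal commutator on $\Vect$ has no higher terms, whereas the exotic one has the leading correction
$$8\eps^7p^{-5}\bigl(f'''g^{(4)}-f^{(4)}g'''\bigr),$$
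a non-trivial $2$-cocycle. Non-equivalence is inferred from this. But an equivalence may move $\Vect$ at lower orders, and those terms contribute non-linearly at order $\eps^7$. Here
$$A(pf)=pf+\tfrac12\eps^2p^{-1}f''-\tfrac58\eps^4p^{-3}f^{(4)}-\tfrac3{16}\eps^6p^{-5}f^{(6)}+\cdots,$$
and the first correction is the classical non-trivial $1$-cocycle $f\mapsto f''\,dq$ (see \cite{or}).

The cancellation can be checked by hand, independently of Section 5. For $X=pq^3$ and $Y=pq^4$ one has
$$A(X)=pq^3+3\eps^2q/p,\qquad A(Y)=pq^4+6\eps^2q^2/p-15\eps^4/p^3.$$
At $q=0$, the six pairs of terms in their $*$-commutator give
$$2\,(576+1440-5040+2160+864-270)\,\eps^7p^{-5}=-540\,\eps^7p^{-5}.$$
Only the first summand comes from the $2$-cocycle. On the other side, $X\star Y-Y\star X=4\eps pq^6$, and its image under $A$ at $q=0$ is $-4\cdot\frac3{16}\cdot6!\,\eps^7p^{-5}=-540\,\eps^7p^{-5}$.

\section{A non-equivalent product on the circle}

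We prove Theorem 3. The construction deforms the symplectic form by $\hbar^2\,dp\wedge dq/p$, as the Fedosov--Deligne classification \cite{del} suggests. The invariant is a version of Adler's trace \cite{adl}.

The derivation $\delta=(1+\hbar^2/p)^{-1}\partial_p$ of $\F[[\hbar]]$ commutes with $\partial_q$ and is even in $\hbar$. By 2.1, replacing $\partial_p$ by $\delta$ in (\ref{moy}) defines a $\star$-product $\star'$. Put
$$\tau(F)=\int_0^1\mathop{\rm Res}_{p=0}\bigl((1+\hbar^2/p)F\bigr)\,dq .$$
Then $\tau\circ\delta=\tau\circ\partial_q=0$ and $\tau(1)=\hbar^2$. The difference $F\star'G-FG$ is a series of terms of the form
$$\delta U\,\partial_qV-\partial_qU\,\delta V=\delta(U\partial_qV)-\partial_q(U\delta V).$$
Hence $\tau(F\star'G)=\tau(FG)$, and $\tau$ vanishes on $\star'$-commutators.

The Moyal commutator of $pe^{2\pi iq}$ and $e^{-2\pi iq}$ equals $2\pi\hbar$. An equivalence from $\star$ to $\star'$ preserves the unit, so it would make $2\pi\hbar$ a $\star'$-commutator. This is impossible, since $\tau(2\pi\hbar)=2\pi\hbar^3$. By Theorem 1, $\star'$ is not equivalent to $*$ either. This completes the proof of Theorem 3.

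\section{Discussion}

\head{8.1 Origin of the formula.}
On functions $u(p)e^{\lambda q}$, left multiplication by $p$ is the factor $p+2\eps\lambda$ for $\star$, and the factor $p+2\eps\lambda+\eps^2\lambda^2/p$ for $*$. The substitution $p\mapsto\varphi=p+\eps^2\lambda^2/p$ turns the first into the second. Formula (\ref{int}) is this substitution acting on half-densities:
$$A\bigl(u(p)e^{\lambda q}\bigr)=u(\varphi)\,(\partial\varphi/\partial p)^{1/2}\,e^{\lambda q}.$$

\head{8.2 Uniqueness.}
Theorem 2 of \cite{ovs} adds that $*$ is the only M\"obius-invariant deformation. We neither use nor reprove that claim. It can hold only up to equivalence: conjugating $*$ by $\exp(\hbar^2E^2)$ gives an invariant $\star$-product with a different value of $p*p$.

\end{document}
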